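\documentclass{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={red}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\g}{\gamma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\Tr}{\mathtt{Tr}_0}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof of the trace embedding]{A short proof of the trace embedding for general interpolation couples}
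\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short proof of the trace embedding of Agresti, Lindemulder and Veraar for functions with mixed time-space smoothness and power weights. The trace at the origin, continuity in time and instantaneous regularization all follow from one pointwise estimate for one-sided local means. That estimate is derived from the definition of the Triebel--Lizorkin norm by H\"older's inequality. No Sobolev embeddings, mixed-derivative estimates, reiteration or characterizations by differences are needed.
\end{abstract}

\maketitle

\section{Introduction}

Maximal regularity estimates for parabolic, Volterra and stochastic evolution equations place the solution in a space of the form
\begin{equation}\label{eq:E}
\E=\A^{s,p}(\R_+,w_\g;X_0)\cap L^p(\R_+,w_\g;X_1),\qquad w_\g(t)=|t|^\g.
\end{equation}
Here $\A^{s,p}$ is a Bessel potential space $H^{s,p}$, a Sobolev--Slobodetskii space $W^{s,p}$ or a Triebel--Lizorkin space $F^s_{p,q}$. To prescribe initial values, or to continue a solution, one has to know in which space $u(t)$ lies at a fixed time.

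For integer $s$ this question belongs to the trace method of real interpolation (see \cite{BeLo}). Fractional $s$ was treated in \cite{DiBlasio84,Zacher05,MeySchn12,MV14}, with $X_1$ tied to a sectorial operator on $X_0$. Agresti, Lindemulder and Veraar removed all assumptions on the couple and obtained the following result \cite[Theorem 1.2]{ALV}.

\begin{theorem}\label{t:intro}
Let $(X_0,X_1)$ be an interpolation couple of Banach spaces, $p\in(1,\infty)$, $q\in[1,\infty]$, $\g\in(-1,p-1)$ and $s>0$. Define $\E$ by \eqref{eq:E} with $\A^{s,p}\in\{H^{s,p},W^{s,p},F^s_{p,q}\}$.
\begin{enumerate}[{\rm(1)}]
\item If $s>\frac{1+\g}{p}$, then the trace $\Tr u=u(0)$ is bounded from $\E$ to $(X_0,X_1)_{1-\frac{1+\g}{sp},p}$.
\item If $\g\geq0$ and $s>\frac{1+\g}{p}$, then $\E\hookrightarrow C_{\rm b}\big([0,\infty);(X_0,X_1)_{1-\frac{1+\g}{sp},p}\big)$.
\item If $\g\geq0$ and $s>\frac1p$, then $\E\hookrightarrow C_{{\rm b},\g/p}\big(\R_+;(X_0,X_1)_{1-\frac{1}{sp},p}\big)$.
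\end{enumerate}
\end{theorem}

We give a new proof of this theorem. The same proof yields its general form \cite[Theorems 4.2, 4.5 and 4.7]{ALV}, which allows higher order traces, arbitrary real smoothness, all weights $\g>-1$, and different parameters in the two spaces (see Theorem \ref{t:main}).

The proof in \cite{ALV} is the only one in this generality that we know of. It settles the case $s<1$, $q=p$ by an integral identity and Hardy's inequality, in the spirit of \cite{DiBlasio84}. The remaining cases are reduced to this one through the weighted Sobolev embeddings of \cite{MV12}, the mixed-derivative theorem of \cite{MV14} and reiteration. Along the way it needs an extension operator, a density lemma, and characterizations of the spaces on $\R_+$ by local means and by differences. Parts (2) and (3) require further translation and restriction arguments. Direct proofs for functions with a Caputo-type derivative in a weighted $L^p$-space were given later in \cite{KimWoo,CLSW}, but these do not cover the Triebel--Lizorkin scale.

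Our proof has no reduction steps between different parameters. We write $u=\sum_{j\geq0}\psi_j*u$, where the $\psi_j$ are differences of mollifiers supported in $(-\infty,0)$, and show that
\begin{equation}\label{eq:introkey}
\sum_{j\geq0}2^{j(sp-1)}(2^{-j}+\tau)^{\g}\,\|\psi_j*u(\tau)\|_X^p\lesssim\|u\|^p_{F^s_{p,\infty}(\R_+,w_\g;X)},\qquad\tau\geq0.
\end{equation}
Used once in $X_0$ and once in $X_1$, this says that $\sum_j\psi_j*u(\tau)$ is an admissible decomposition for the $J$-method. The three parts of Theorem \ref{t:intro} come from setting $\tau=0$, from $2^{-j}+\tau\geq2^{-j}$, and from $2^{-j}+\tau\geq\tau$.

The estimate \eqref{eq:introkey} rests on one observation. The kernel of a Fourier multiplier acting on a band-limited function can be multiplied by a high-frequency trigonometric polynomial with constant term $1$ without changing the result. We choose this polynomial to vanish at $0$ and at $\tau$. The zero at $0$ produces the weight, and the zero at $\tau$ makes the scales summable. After that H\"older's inequality suffices.

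The closest predecessor of \eqref{eq:introkey} is due to Johnsen and Sickel \cite{JS08}. For unweighted mixed-norm spaces on $\R^d$, they bound the Littlewood--Paley pieces on a hyperplane, uniformly in its position, by means of Peetre's maximal functions. That traces of $F^s_{p,q}$ do not depend on $q$ is classical (see \cite{FJ90}). The use of one-sided kernels is taken from Rychkov \cite{Rychkov}, and the interpolation step goes back to Lions and Peetre \cite{LP64,Peetre63}. We prove what we need of these ideas. Apart from basic facts on distributions and function spaces, the only result we quote is the weighted maximal inequality. It serves only for the standard inclusions of $H^{s,p}$ and $W^{s,p}$ in $F^s_{p,\infty}$.

\medskip

Overview:
\begin{itemize}
\item Section \ref{s:prel} contains the interpolation lemma and the definitions.
\item In Section \ref{s:means} we prove the pointwise estimate behind \eqref{eq:introkey}.
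\item In Section \ref{s:trace} we deduce the trace theorem for Triebel--Lizorkin spaces.
\item In Section \ref{s:Bessel} we pass to the other scales and obtain Theorem \ref{t:intro}.
\end{itemize}

\subsubsection*{Notation}
We write $\N_0=\N\cup\{0\}$ and $\R_+=(0,\infty)$. Throughout, $X$ is a Banach space and $I\in\{\R_+,\R\}$. By $C_{\rm b}$ we denote the bounded continuous functions, and by $C_{{\rm b},\mu}(\R_+;X)$ the continuous functions with finite norm $\sup_{t>0}t^\mu\|u(t)\|_X$. Constants in $\lesssim$ depend only on the exponents and on fixed auxiliary functions. Statement numbers in \cite{ALV} refer to the arXiv version.

\section{Preliminaries}\label{s:prel}

\subsection{Real interpolation}
For an interpolation couple $(X_0,X_1)$ put
\[
K(t,x)=\inf\{\|x_0\|_{X_0}+t\|x_1\|_{X_1}:x=x_0+x_1\}.
\]
For $\theta\in(0,1)$ and $p\in[1,\infty)$, the Banach space $(X_0,X_1)_{\theta,p}$ has the norm
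\[
\|x\|_{\theta,p}=\Big(\int_0^\infty\big(t^{-\theta}K(t,x)\big)^p\,\frac{dt}{t}\Big)^{1/p},
\]
and $X_0\cap X_1\hookrightarrow(X_0,X_1)_{\theta,p}\hookrightarrow X_0+X_1$ (see \cite[Chapter 3]{BeLo}).

The next lemma is a classical property of the method of means \cite{LP64,Peetre63}. If $p_0=p_1$, as in Theorem \ref{t:intro}, it is the easy half of the equivalence of the $J$- and $K$-methods. The proof below uses a slowly varying majorant, as in the frequency envelopes of \cite{Tao01}.

\begin{lemma}\label{l:J}
Let $p_0,p_1\in[1,\infty)$ and $\alpha_0>0>\alpha_1$, and set
\begin{equation}\label{eq:theta}
\theta=\frac{\alpha_0}{\alpha_0-\alpha_1},\qquad\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}.
\end{equation}
Let $(x_j)_{j\in\Z}$ be a finitely nonzero sequence in $X_0\cap X_1$. Suppose that $A_0,A_1>0$ and $c_j\geq0$ satisfy
\[
\|x_j\|_{X_i}\leq a_{i,j}:=A_i2^{-j\alpha_i}c_j^{1/p_i},\qquad i\in\{0,1\},\ j\in\Z.
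\]
Then $\|\sum_jx_j\|_{\theta,p}\lesssim A_0^{1-\theta}A_1^\theta\,(\sum_jc_j)^{1/p}$.
\end{lemma}

\begin{proof}
We may assume $0<\sum_jc_j<\infty$. Let $\varepsilon=\alpha_0-\alpha_1$. Replacing $c_j$ by the larger number $\sum_l2^{-\varepsilon|j-l|}c_l$ multiplies $\sum_jc_j$ by a constant, so we may also assume $2^{-\varepsilon}\leq c_{j+1}/c_j\leq2^\varepsilon$. The numbers $t_j=a_{0,j}/a_{1,j}$ then satisfy
\[
t_{j+1}/t_j\leq2^{-\varepsilon(1-|1/p_0-1/p_1|)}<1.
\]
Hence $\sum_j\kappa(t/t_j)\lesssim1$ for all $t>0$, where $\kappa(r)=\min\{r^{-\theta},r^{1-\theta}\}$. Put $A=A_0^{1-\theta}A_1^\theta$. By \eqref{eq:theta} we have $a_{0,j}^{1-\theta}a_{1,j}^\theta=Ac_j^{1/p}$, and so
\[
t^{-\theta}K(t,x_j)\leq t^{-\theta}\min\{a_{0,j},ta_{1,j}\}=Ac_j^{1/p}\kappa(t/t_j).
\]
Summing and using H\"older's inequality gives
\[
\Big(t^{-\theta}K\Big(t,\sum_jx_j\Big)\Big)^p\lesssim A^p\sum_jc_j\,\kappa(t/t_j).
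\]
Integration with respect to $dt/t$ completes the proof.
\end{proof}

\subsection{Weighted function spaces}
The definitions are those of \cite{ALV}. We use $\wh f(\xi)=\int_\R e^{-\ii t\xi}f(t)\,dt$. For $b\in C_c^\infty(\R)$ and $f\in\Sch'(\R;X)$ we write $b(D)f=\check b*f$, where $\check b$ is the inverse Fourier transform of $b$. Integration by parts shows that for $N\in\N$,
\begin{equation}\label{eq:kernel}
|\check b(t)|\lesssim_N\|b\|_{C^N}(1+|t|)^{-N}\qquad\text{if }\supp b\subseteq[-2,2].
\end{equation}
Recall that if $\wh f$ has compact support, then $f$ is a smooth function of polynomial growth.

Fix $\varphi\in\Sch(\R)$ with $0\leq\wh\varphi\leq1$, $\wh\varphi=1$ on $[-1,1]$ and $\wh\varphi(\xi)=0$ for $|\xi|\geq\frac32$. Set $S_0=\wh\varphi(D)$ and $S_n=\wh\varphi(2^{-n}D)-\wh\varphi(2^{1-n}D)$ for $n\geq1$. Then $U=\sum_{n\geq0}S_nU$ in $\Sch'(\R;X)$. For $p\in[1,\infty)$, $q\in[1,\infty]$, $\g>-1$ and $s\in\R$, the space $F^s_{p,q}(\R,w_\g;X)$ consists of all $U\in\Sch'(\R;X)$ with finite norm
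\[
\Big(\int_\R\big\|\big(2^{ns}\|S_nU(t)\|_X\big)_{n\geq0}\big\|_{\ell^q}^p\,|t|^\g\,dt\Big)^{1/p}.
\]
The largest of these spaces is $F^s_{p,\infty}$. Its norm is $\|G_sU\|_{L^p(\R,w_\g)}$, where
\[
G_sU(t):=\sup_{n\geq0}2^{ns}\|S_nU(t)\|_X.
\]

For $p\in(1,\infty)$ and $\g\in(-1,p-1)$, the space $H^{s,p}(\R,w_\g;X)$ is normed by $\|(1+D^2)^{s/2}U\|_{L^p(\R,w_\g;X)}$. The $F$- and $H$-spaces on $\R_+$ consist of the restrictions to $\R_+$, in the sense of distributions, and carry the quotient norm. Finally, $W^{s,p}=F^s_{p,p}$ for noninteger $s>0$. For $l\in\N_0$, the space $W^{l,p}(I,w_\g;X)$ is the usual Sobolev space defined by weak derivatives, so that $W^{0,p}=L^p$.

\section{Local means on the half line}\label{s:means}

\subsection{Band-limited functions}
We will use the function
\[
h(x)=\frac{|x|}{(1+|x|)^2}\leq\min\{|x|,|x|^{-1}\}.
\]
It satisfies $\frac12h(x)\leq h(2x)\leq2h(x)$ and
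\begin{equation}\label{eq:hsum}
\sum_{j\geq J}h(2^jx)\lesssim\min\{1,|2^Jx|^{-1}\},\qquad x\neq0,\ J\in\N_0.
\end{equation}
The following lemma is a localized inequality of Plancherel--P\'olya--Nikol'skii type (compare \cite{MV12}). It matters that $h$ vanishes at the origin, since \eqref{eq:hsum} would fail otherwise.

\begin{lemma}\label{l:band}
Let $p\in[1,\infty)$ and $\g>-1$, and let $m\geq\max\{1,|\g|\}$ be an integer. Let $\lambda>0$, $b\in C_c^\infty(-2,2)$, and $f\in\Sch'(\R;X)$ with $\supp\wh f\subseteq[-2\lambda,2\lambda]$. Then for all $\tau\in\R$,
\[
\lambda^{-1}(\lambda^{-1}+|\tau|)^\g\,\|b(D/\lambda)f(\tau)\|_X^p\lesssim\|b\|_{C^{m+1}}^p\int_\R h(\lambda(t-\tau))\,\|f(t)\|_X^p\,|t|^\g\,dt.
\]
\end{lemma}

\begin{proof}
By dilation we may assume $\lambda=1$. For $\omega\geq5$ the supports of $b(\cdot+\omega)$ and $\wh f$ are disjoint, so
\[
\int_\R e^{\ii\omega t}\,\check b(\tau-t)f(t)\,dt=e^{\ii\omega\tau}\,b(D+\omega)f(\tau)=0.
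\]
Let $P(t)=(1-e^{5\ii t})^m(1-e^{5\ii(t-\tau)})$. Since $P-1$ is a linear combination of such exponentials,
\[
b(D)f(\tau)=\int_\R P(t)\,\check b(\tau-t)f(t)\,dt.
\]
The function $\rho(t)=|P(t)|(1+|t-\tau|)^{-m-1}$ has integral $\lesssim1$. Thus \eqref{eq:kernel} and H\"older's inequality give
\[
\|b(D)f(\tau)\|_X^p\lesssim\|b\|_{C^{m+1}}^p\int_\R\rho(t)\|f(t)\|_X^p\,dt.
\]
Now $|1-e^{5\ii x}|\lesssim|x|/(1+|x|)\leq1$ and $m\geq|\g|$. Therefore, for $t\neq0$,
\[
\rho(t)\lesssim\Big(\frac{|t|}{1+|t|}\Big)^\g\frac{|t-\tau|}{(1+|t-\tau|)^{m+2}},\qquad(1+|\tau|)^\g\leq(1+|t|)^\g(1+|t-\tau|)^m.
\]
The product of these two inequalities is $(1+|\tau|)^\g\rho(t)\lesssim|t|^\g h(t-\tau)$.
\end{proof}

\subsection{One-sided means}\label{ss:onesided}
Given $M\in\N$, choose $\phi\in C_c^\infty(-\infty,0)$ with
\[
\int_\R\phi(t)\,dt=1,\qquad\int_\R t^l\phi(t)\,dt=0\quad\text{for }1\leq l<M.
\]
This is possible because the monomials are linearly independent on $(-\infty,0)$. For $j\geq0$ put $\phi_j=2^j\phi(2^j\cdot)$, and let $\psi_0=\phi_0$ and $\psi_j=\phi_j-\phi_{j-1}$ for $j\geq1$.

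Let $k\in\N_0$ and $\tau\in\bar I$. The test function $\psi_j^{(k)}(\tau-\cdot)$ has compact support in $(\tau,\infty)\subseteq I$. Hence $\psi_j^{(k)}*u(\tau)$ is defined for every $u\in\D'(I;X)$, and it equals $\psi_j^{(k)}*U(\tau)$ for \emph{any} extension $U$ of $u$ to $\R$. For this reason we will not need an extension that works for $X_0$ and $X_1$ simultaneously.

\begin{proposition}\label{p:key}
Let $p\in[1,\infty)$, $\g>-1$, $s\in\R$, $k\in\N_0$ and $M>L:=|s-k|+|\g|+2$. Then for all $U\in F^s_{p,\infty}(\R,w_\g;X)$, $j\geq0$ and $\tau\in\R$,
\[
\|\psi_j^{(k)}*U(\tau)\|_X\lesssim B_j(\tau),
\]
where
\[
B_j(\tau):=2^{-j(s-k-\frac1p)}(2^{-j}+|\tau|)^{-\frac\g p}\Big(\int_\R h(2^j(t-\tau))\,G_sU(t)^p\,|t|^\g\,dt\Big)^{1/p}.
\]
\end{proposition}

\begin{proof}
Choose $\chi_0\in C_c^\infty(-2,2)$ equal to $1$ near $[-\frac32,\frac32]$. Choose $\chi_1=\chi_2=\dots\in C_c^\infty(-2,2)$ equal to $1$ near $\{\frac12\leq|\xi|\leq\frac32\}$ and to $0$ near the origin. Then $\chi_n(2^{-n}D)S_n=S_n$, and so
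\[
\psi_j^{(k)}*S_nU=2^{nk}\,b_{nj}(2^{-n}D)S_nU,\qquad b_{nj}(\xi)=(\ii\xi)^k\chi_n(\xi)\Psi(2^{n-j}\xi).
\]
Here $\Psi=\wh\phi$ if $j=0$, and $\Psi=\wh\phi-\wh\phi(2\,\cdot)$ if $j\geq1$. For every $N\in\N$ we have
\[
\|b_{nj}\|_{C^N}\lesssim_N2^{-M|n-j|}.
\]
Indeed, if $n<j$, then $j\geq1$ and $\Psi$ vanishes to order $M$ at the origin. If $n>j$, then $\chi_n$ vanishes near the origin and $\Psi$ is a Schwartz function. The case $n=j$ is clear.

Since $\|S_nU\|_X\leq2^{-ns}G_sU$, Lemma \ref{l:band} with $\lambda=2^n$ and $f=S_nU$ gives
\begin{equation}\label{eq:offdiag}
\|\psi_j^{(k)}*S_nU(\tau)\|_X\lesssim2^{-M|n-j|}B_n(\tau).
\end{equation}
When $n$ changes by one, the three factors of $B_n(\tau)$ change at most by the factors $2^{|s-k|+1}$, $2^{|\g|}$ and $2$. Hence $B_n(\tau)\leq2^{L|n-j|}B_j(\tau)$. As $M>L$, summing \eqref{eq:offdiag} over $n$ proves the claim.
\end{proof}

Together with \eqref{eq:hsum}, this proves \eqref{eq:introkey}.

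\subsection{The trace operator}
In the setting of Proposition \ref{p:key}, suppose that $\delta:=s-k-\frac{1+\g}{p}>0$. Then $B_j(0)\leq2^{-j\delta}\|U\|_{F^s_{p,\infty}(\R,w_\g;X)}$, so the series
\begin{equation}\label{eq:trace}
\Tr^ku:=\sum_{j\geq0}\psi_j^{(k)}*u(0)=\lim_{J\to\infty}\phi_J^{(k)}*u(0)
\end{equation}
defines a bounded operator $\Tr^k:F^s_{p,\infty}(I,w_\g;X)\to X$. If $u\in C^k(\bar I;X)$, the limit is $\partial_t^ku(0)$. We write $\Tr=\Tr^0$.

\begin{remark}
This is the usual trace. Let $U$ extend $u$. By \eqref{eq:offdiag} the double series $\sum_{j,n}\psi_j^{(k)}*S_nU(0)$ converges absolutely, and summing over $j$ first gives $\Tr^ku=\sum_n\partial_t^kS_nU(0)$. In particular, $\Tr^k$ depends neither on $\phi$ nor on $s$. It is therefore also bounded for the $F^\sigma_{p,1}$-norm whenever $k+\frac{1+\g}{p}<\sigma<s$. This property and the values on $C^k$-functions are what define the trace in \cite[Lemma 4.1]{ALV}.
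\end{remark}

\section{Trace embeddings for Triebel--Lizorkin spaces}\label{s:trace}

In the following theorem the parameters $\beta_i$ specify the part of the weight that is paid for with smoothness. The rest of the weight appears as a power of $t$.

\begin{theorem}\label{t:main}
Let $(X_0,X_1)$ be an interpolation couple of Banach spaces and $k\in\N_0$. For $i\in\{0,1\}$ let $p_i\in[1,\infty)$, $q_i\in[1,\infty]$, $s_i\in\R$, $\g_i>-1$ and $\beta_i\leq\g_i$, and write
\[
\mathbb F_i=F^{s_i}_{p_i,q_i}(I,w_{\g_i};X_i),\qquad\alpha_i=s_i-k-\frac{1+\beta_i}{p_i}.
\]
Assume $\alpha_0>0>\alpha_1$. Define $\theta$ and $p$ by \eqref{eq:theta}, and set
\[
Y=(X_0,X_1)_{\theta,p},\qquad\mu=(1-\theta)\frac{\g_0-\beta_0}{p_0}+\theta\,\frac{\g_1-\beta_1}{p_1}.
\]
Let $u\in\mathbb F_0\cap\mathbb F_1$ and $R=\|u\|_{\mathbb F_0}^{1-\theta}\|u\|_{\mathbb F_1}^\theta$.
\begin{enumerate}[{\rm(1)}]
\item If $\beta_i=\g_i$ for $i\in\{0,1\}$, then $\Tr^ku\in Y$ and $\|\Tr^ku\|_Y\lesssim R$.
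\item If $\beta_i=\g_i\geq0$ for $i\in\{0,1\}$, then $\partial_t^ku\in C_{\rm b}(\bar I;Y)$ with norm $\lesssim R$, and its value at $0$ is $\Tr^ku$.
\item If $\beta_i\geq0$ for $i\in\{0,1\}$, then $\partial_t^ku\in C_{{\rm b},\mu}(\R_+;Y)$ with norm $\lesssim R$.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}[(i)]
\item Parts (1) and (2), and part (3) with $\beta_0=\beta_1=0$, are Theorems 4.2, 4.5 and 4.7 of \cite{ALV}. Their versions with a Lebesgue space are contained in Corollary \ref{c:HW}. The case $p_i=1$ is not included in \cite{ALV} and costs nothing here.
\item To make translations strongly continuous on $F^s_{p,\infty}$, it is required in \cite[Lemma 4.6]{ALV} that $(2^{ns}S_nU)_n$ be strongly measurable with values in $\ell^\infty(X)$. We use only the scalar function $G_sU$, so the theorem holds with or without this requirement.
\end{enumerate}
\end{remark}

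\begin{proof}[Proof of Theorem \ref{t:main}]
We treat the three parts together. Let $\Omega=\{0\}$ in (1), $\Omega=\bar I$ in (2), and $\Omega=\R_+$ in (3). In each case, with the convention $0^0=1$,
\begin{equation}\label{eq:weight}
(2^{-j}+|\tau|)^{\g_i}\geq2^{-j\beta_i}|\tau|^{\g_i-\beta_i}>0,\qquad\tau\in\Omega.
\end{equation}

\textit{Step 1: The decomposition.} We may assume $u\neq0$. For $i\in\{0,1\}$ choose an extension $U_i$ of $u$ such that $g_i:=G_{s_i}U_i$, computed in $X_i$, satisfies $\|g_i\|_{L^{p_i}(\R,w_{\g_i})}\leq2\|u\|_{\mathbb F_i}$. Set
\[
\nu(t)=\sum_{i\in\{0,1\}}\Big(\frac{g_i(t)}{2\|u\|_{\mathbb F_i}}\Big)^{p_i}|t|^{\g_i},\qquad c_j(\tau)=\int_\R h(2^j(t-\tau))\,\nu(t)\,dt,
\]
and note that $\int_\R\nu\leq2$. Take $\phi$ as in Subsection \ref{ss:onesided}, with $M>|s_i-k|+|\g_i|+2$ for both $i$. On $\bar I$ the function
\[
x_j:=\psi_j^{(k)}*u=\psi_j^{(k)}*U_0=\psi_j^{(k)}*U_1
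\]
is continuous with values in $X_0\cap X_1$. Proposition \ref{p:key} and \eqref{eq:weight} give
\[
\|x_j(\tau)\|_{X_i}\lesssim|\tau|^{-\frac{\g_i-\beta_i}{p_i}}\|u\|_{\mathbb F_i}\,2^{-j\alpha_i}c_j(\tau)^{1/p_i},\qquad\tau\in\Omega,\ i\in\{0,1\}.
\]

\textit{Step 2: Convergence in $Y$.} Let $0\leq J\leq J'$ and $\tau\in\Omega$. By Lemma \ref{l:J} and \eqref{eq:hsum},
\[
|\tau|^\mu\Big\|\sum_{j=J}^{J'}x_j(\tau)\Big\|_Y\lesssim R\,\Big(\int_\R\min\{1,|2^J(t-\tau)|^{-1}\}\,\nu(t)\,dt\Big)^{1/p}.
\]
The last integral is at most $2$. It is also at most $\int_{|t-\tau|<2^{-J/2}}\nu(t)\,dt+2^{1-J/2}$, which tends to $0$ uniformly in $\tau$ as $J\to\infty$ because $\nu\in L^1(\R)$. Hence $v=\sum_{j\geq0}x_j$ converges in the norm $\sup_{\tau\in\Omega}|\tau|^\mu\|\cdot\|_Y$. In particular, $v:\Omega\to Y$ is continuous and $|\tau|^\mu\|v(\tau)\|_Y\lesssim R$.

It remains to identify $v$. The partial sums of the series are $\phi_J^{(k)}*u$. They converge to $\partial_t^ku$ in $\D'(I;X_0)$. In (1) and (2), their values at $0$ converge to $\Tr^ku$ in $X_0$ by \eqref{eq:trace}. Both $X_0$ and $Y$ embed into $X_0+X_1$. Thus $v(0)=\Tr^ku$ in (1) and (2), and $v=\partial_t^ku$ on the interior of $\Omega$ in (2) and (3).
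\end{proof}

\section{Trace embeddings for Bessel potential and Sobolev spaces}\label{s:Bessel}

As in \cite{ALV}, the other scales are covered by a standard inclusion (see \cite{MV12}), whose proof we recall. It uses that the Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^p(\R,w_\g)$ for $p\in(1,\infty)$ and $\g\in(-1,p-1)$ (see \cite{Muck72}).

\begin{lemma}\label{l:HW}
Let $p\in(1,\infty)$ and $\g\in(-1,p-1)$. Then $H^{s,p}(I,w_\g;X)$ for $s\in\R$, and $W^{s,p}(I,w_\g;X)$ for $s\geq0$, embed continuously into $F^s_{p,\infty}(I,w_\g;X)$.
\end{lemma}

\begin{proof}
For $W^{s,p}=F^s_{p,p}$ with $s\notin\N_0$ this is trivial. In the other cases, first let $I=\R$. By \eqref{eq:kernel},
\[
\|b(2^{-n}D)f\|_X\lesssim\|b\|_{C^2}\,\mathcal M(\|f\|_X)\qquad\text{if }\supp b\subseteq[-2,2].
\]
For $n\geq1$ we have $2^{ns}S_nU=b_n(2^{-n}D)f$, where
\begin{align*}
f&=(1+D^2)^{s/2}U,&b_n(\xi)&=(\wh\varphi(\xi)-\wh\varphi(2\xi))(4^{-n}+\xi^2)^{-s/2}&&\text{for }H^{s,p},\\
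f&=\partial_t^sU,&b_n(\xi)&=(\wh\varphi(\xi)-\wh\varphi(2\xi))(\ii\xi)^{-s}&&\text{for }W^{s,p}.
\end{align*}
For $n=0$ take $b_0(\xi)=\wh\varphi(\xi)(1+\xi^2)^{-s/2}$ with the same $f$ in the first case, and $b_0=\wh\varphi$ with $f=U$ in the second. The $b_n$ are bounded in $C^2$, so the maximal inequality gives the required bound for $G_sU$.

The case $I=\R_+$ follows by restriction, once we know that every $u\in W^{l,p}(\R_+,w_\g;X)$ has an extension to $\R$ with comparable norm. For $l=0$ extend by zero. For $l\geq1$, H\"older's inequality gives $u\in W^{l,1}((0,1);X)\hookrightarrow C^{l-1}([0,1];X)$. On $t<0$ we can then use the Taylor polynomial of $u$ at $0$ of degree $l-1$, multiplied by a fixed cut-off function equal to $1$ near $0$.
\end{proof}

\begin{corollary}\label{c:HW}
In Theorem \ref{t:main}, each space $\mathbb F_i$ with $p_i>1$ and $\g_i<p_i-1$ may be replaced by $H^{s_i,p_i}(I,w_{\g_i};X_i)$, or by $W^{s_i,p_i}(I,w_{\g_i};X_i)$ if $s_i\geq0$. For $s_i=0$ this includes $L^{p_i}(I,w_{\g_i};X_i)$.
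\end{corollary}

\begin{proof}
Combine Lemma \ref{l:HW} with the case $q_i=\infty$ of Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:intro}]
Apply Theorem \ref{t:main} and Corollary \ref{c:HW} with $I=\R_+$, $k=0$, $s_0=s$, $s_1=0$, $p_i=p$, $\g_i=\g$ and $\beta_i=\beta$. Then
\[
\alpha_0=s-\frac{1+\beta}{p},\qquad\alpha_1=-\frac{1+\beta}{p},\qquad\theta=1-\frac{1+\beta}{sp},\qquad\mu=\frac{\g-\beta}{p},
\]
and $R\lesssim\|u\|_{\E}$. The choice $\beta=\g$ gives (1) and (2), and the choice $\beta=0$ gives (3).
\end{proof}

\end{document}
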